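\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sU}{\mathsf U}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
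\DeclareMathOperator{\diam}{diam}

\begin{document}
\allowdisplaybreaks
\title[Stable operators with $L^p$-data in Lipschitz domains]
{The Dirichlet Problem for L\'evy-stable operators with $L^p$-data in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dirichlet problem with data in weighted $L^p$-spaces for every nondegenerate symmetric $2s$-stable operator in every bounded Lipschitz domain. The solution belongs to $W^{s/p,p}$, and the constant in the estimate stays bounded as $s\to1-$. This holds for $p\ge 1+s$ and, in the plane with $s>1/2$, for $p\ge(4-2s)/(3-2s)$. The resulting threshold is optimal for each operator. The case $p=2$ removes the $C^{1,\alpha}$-assumption from a theorem of Grube, Hensiek and Schefer.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. By the work of Dahlberg \cite{Da77,Da79,Da80} and of Jerison and Kenig \cite{JK}, every function in $L^2(\partial\Omega)$ has a harmonic extension in $H^{1/2}(\Omega)$. The problem remains solvable for data in $L^p(\partial\Omega)$ if $p\ge2-\kappa$, where $\kappa>0$ depends on $\Omega$, and no exponent below $2$ works for all Lipschitz domains. In this article we prove the counterparts of these three facts for
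\begin{equation}\label{eq:main}
A_su=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Omega^c.
\end{equation}
Here $s\in(0,1)$ and
\[
A_su(x)=\mathrm{p.v.}\int_{\R^d}\big(u(x)-u(x+h)\big)\,\nu_s(\mathrm dh),\qquad
\nu_s(B)=(1-s)\int_\R\int_{\mathbb S^{d-1}}\frac{\1_B(r\theta)}{|r|^{1+2s}}\,\mu(\mathrm d\theta)\dd r .
\]
The only assumption on the measure $\mu$ is
\begin{equation}\label{eq:ell}
\mu(\mathbb S^{d-1})\le\Lambda,\qquad \inf_{|e|=1}\int_{\mathbb S^{d-1}}|e\cdot\theta|^{2s}\mu(\mathrm d\theta)\ge\lambda>0 .
\end{equation}
Thus $\mu$ may be singular, as it is for $\sum_i(-\partial_i^2)^s$, and Harnack's inequality may fail. We call $u$ a distributional solution of \eqref{eq:main} if $u\in L^1(\Omega)$, $u=g$ on $\Omega^c$, and $\int_{\R^d}uA_s\eta=\int_\Omega f\eta$ for all $\eta\in C_c^\infty(\Omega)$.

Write $d_x=\dist(x,\partial\Omega)$. For bounded $C^{1,\alpha}$-domains, Grube, Hensiek and Schefer \cite[Theorem 1.2]{GHS} proved that \eqref{eq:main} has a unique solution in $H^{s/2}(\Omega)$ whenever $d_x^sf\in L^2(\Omega)$ and $g\in L^2(\Omega^c;\tau_s)$. Their weight is
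\[
\tau_s(x)=\frac{1-s}{d_x^{s}}\,\1_{\{d_x<1\}\cap\supp\nu_s^\star}(x)+\nu_s^\star(x),\qquad
\nu_s^\star(x)=\int\1_\Omega(x+h)\Big(\frac{|h|}{1+|h|}\Big)^{1+2s}\nu_s(\mathrm dh).
\]
Their estimate is \emph{robust}, that is, its constant stays bounded as $s\to1-$. We extend this theorem to all Lipschitz domains, keeping both the class of operators and the robustness, and we determine the exponents $p$ that can replace $2$.

\subsection{The main result}
The data are measured as follows.

\begin{definition}
For $1<p<\infty$, $p'=p/(p-1)$ and $x\in\Omega^c$ we put
\begin{gather*}
\omega_s(x)=\int\1_\Omega(x+h)\,d_{x+h}^s\,\nu_s(\mathrm dh),\\
|f|_{s,p}=\min\Big\{\|d_x^sf\|_{L^p(\Omega)},\ (1-s)^{-1/p'}\|d_x^{2s-s/p}f\|_{L^p(\Omega)}\Big\}.
\end{gather*}
The critical exponent is
\[
p_s=\frac{4-2s}{3-2s}\quad\text{if $d=2$ and $s>\tfrac12$},\qquad p_s=1+s\quad\text{otherwise}.
\]
\end{definition}

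By \cite[Lemma 2.1]{GHS} we have $\omega_s\le Cs^{-1}\tau_s$, so every bound in terms of $\omega_s$ implies the same bound in terms of $\tau_s$. The weight $\omega_s$ is integrable, and $|A_s\eta|\le C_\eta\,\omega_s$ on $\Omega^c$ for $\eta\in C_c^\infty(\Omega)$. Hence \eqref{eq:main} makes sense for $g\in L^p(\Omega^c;\omega_s)$. With $\delta_yu=u(\cdot+y)-u$ and $0<\sigma<1$, we use the Besov norms
\[
\|u\|_{B^\sigma_{p,q}(\Omega)}=\|u\|_{L^p(\Omega)}+\Big(\int_{\R^d}\|\delta_yu\|_{L^p(\Omega\cap(\Omega-y))}^q\frac{\mathrm dy}{|y|^{d+\sigma q}}\Big)^{1/q}.
\]
In particular $B^\sigma_{p,p}=W^{\sigma,p}$ and $B^\sigma_{2,2}=H^\sigma$. We write $\bar p=\max\{p,2\}$.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $s_\star\in(0,1)$ and $p^\star\in[2,\infty)$. There are $\kappa>0$ and $C\ge1$, depending only on $d,\Omega,s_\star,p^\star,\lambda,\Lambda$, with the following property. Let $s\in(s_\star,1)$, $p_s-\kappa\le p\le p^\star$, $|f|_{s,p}<\infty$ and $g\in L^p(\Omega^c;\omega_s)$. Then \eqref{eq:main} has a unique distributional solution with $u|_\Omega\in W^{s/p,p}(\Omega)$, and
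\begin{equation}\label{eq:est}
\|u\|_{B^{s/p}_{p,\bar p}(\Omega)}+\Big((1-s)\int_\Omega\frac{|u|^p}{d_x^s}\dd x\Big)^{1/p}
\le C\big(|f|_{s,p}+\|g\|_{L^p(\Omega^c;\omega_s)}\big).
\end{equation}
If $p\ge p_s$, then the right-hand side also bounds $\|u\|_{W^{s/p,p}(\Omega)}$.
\end{theorem}

Since $p_s<2$, the exponent $p=2$ is always included. In that case we also control the carr\'e du champ $\Gamma_s(u)(x)=\int|\delta_hu(x)|^2\nu_s(\mathrm dh)$, and the estimate can be reversed.

\begin{theorem}\label{th:energy}
For $p=2$ the solution from Theorem \ref{th:main} satisfies
\begin{multline*}
\|u\|^2_{H^{s/2}(\Omega)}+(1-s)\int_\Omega\int_\Omega(d_x\wedge d_y)^s\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\dd y\dd x+\int_\Omega d_x^s\,\Gamma_s(u)\dd x\\
\le C\big(|f|_{s,2}^2+\|g\|^2_{L^2(\Omega^c;\omega_s)}\big)
\end{multline*}
and
\[
\|g\|^2_{L^2(\Omega^c;\omega_s)}\le C\int_\Omega\big(d_x^s\,\Gamma_s(u)+(1-s)d_x^{-s}u^2\big)\dd x ,
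\]
where $C=C(d,\Omega,s_\star,\lambda,\Lambda)$.
\end{theorem}

The threshold $p_s$ cannot be lowered for any operator, even for fixed $s$, with the larger weight $\tau_s$, and with only the $L^1$-norm on the left-hand side.

\begin{theorem}\label{th:sharp}
Let $d\ge2$, $s\in(0,1)$, $1\le p<p_s$, and let $\mu$ satisfy \eqref{eq:ell}. There are a bounded Lipschitz domain $\Omega$ and $g_n\in C_c^\infty(\R^d)$ with $\|g_n\|_{L^p(\Omega^c;\tau_s)}\le1$ such that the solutions $u_n\in H^{s/2}(\Omega)$ of \eqref{eq:main} with $f=0$, $g=g_n$ satisfy $\|u_n\|_{L^1(\Omega)}\to\infty$.
\end{theorem}

\begin{remark}
Together with \cite[Lemma 3.4]{GHS}, which is stated for Lipschitz domains, Theorems \ref{th:main} and \ref{th:energy} show that \cite[Theorem 1.2]{GHS} holds unchanged in every bounded Lipschitz domain. They also enlarge the class of inhomogeneities from $L^2(\Omega;d_x^{2s})$ to $L^2(\Omega;d_x^{3s})$. By the reverse inequality, $L^2(\Omega^c;\omega_s)$ is exactly the space of exterior values of the solutions with $f=0$ and finite weighted energy.
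\end{remark}

\begin{remark}
Unlike \cite{GHS}, we use the second-order theory as a tool. The limit $s\to1-$ of our results is therefore not a new proof of that theory.
\end{remark}

\subsection{Strategy of the Proof}
The argument in \cite{GHS} rests on two pointwise facts: the solution of $A_s\phi=1$ with zero exterior values is comparable to $d_x^s$, and $\nu_s(\Omega^c-x)$ is comparable to $(1-s)d_x^{-2s}$ near the boundary. Both can fail at a corner. We move $g$ into the right-hand side instead, which produces a factor $(1-s)^{1/p'}$, and study the Green operator $G$.

The first step is the bound
\begin{equation}\label{eq:green}
(1-s)\,\|d_x^{-s/p}Gf\|_{L^p(\Omega)}\le C\,\|d_x^{2s-s/p}f\|_{L^p(\Omega)} .
\end{equation}
We split $f$ into smooth pieces with the semigroup of $A_s$. For each piece we interpolate between an $L^2$-estimate on boundary layers and the pointwise decay at the boundary.

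Interior regularity turns \eqref{eq:green} into \eqref{eq:est} for fixed $s$, but loses a factor $(1-s)^{-1/p}$. The second step removes this loss. At each scale, $A_s$ differs from a second-order operator $L$ by an error of size $1-s$. From this we deduce that $Gf$ is an $L$-harmonic function plus a remainder whose norm is of the order of the right-hand side of \eqref{eq:green}. For the harmonic part, the missing factor is recovered by averaging Dahlberg's area integral estimate over about $(1-s)^{-1}$ dyadic layers. The same decomposition shows that $\kappa$ does not degenerate as $s\to1-$.

\subsection{Related literature}
Weighted $L^p$-theories were developed by Kim and Ryu \cite{KR} for the fractional Laplacian in $C^{1,1}$-sets, and by Dong and Ryu \cite{DR} for general stable operators in $C^{1,\alpha}$-sets.

The closest work in Lipschitz domains is due to Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}. For measures $\mu$ with a density bounded above and below, they prove a nonlocal version of Dahlberg's theorem and solve the problem with weighted $L^p$ exterior data for $p$ above some unspecified exponent smaller than $2$. Their nontangential maximal estimate is stable as $s\to1-$. Their $H^{s/2}$-estimate \cite[Corollary 1.6]{CFR} is stated with a constant that depends on $s$, and their proofs use the boundary Harnack principle. Our results add singular measures $\mu$, robust Sobolev estimates and the optimal range of $p$. We do not study nontangential maximal functions of solutions to \eqref{eq:main}.

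Ma and Yang \cite{MY} found the optimal $W^{t,q}$-estimates, $t\ge s$, for the fractional Laplacian in Lipschitz domains, for fixed $s$ and zero exterior data. Their critical curve meets the line $t=s+s/q$ at $q=p_s'$, so for that operator our threshold is dual to theirs. Like them, we combine a square estimate with boundary decay, a scheme that goes back to the second-order theory \cite{JK}. Their counterexamples are built on Cantor sets and planar sectors, and ours use the same geometries. The translation argument in Lemma \ref{lem:rellich} adapts the method of Savar\'e \cite{Sa}, which Borthagaray and Nochetto \cite{BN} applied to the fractional Laplacian. For that operator the exponent $s-1/2$ of the slit plane is known, see \cite{TTV} and the references there.

\subsection{Outline}
Section \ref{sec:pre} fixes notation and proves exit time estimates. Section \ref{sec:ineq} contains the inequalities for $G$ and the comparison with $L$. Theorems \ref{th:main} and \ref{th:energy} are proved in Section \ref{sec:proof}, and Theorem \ref{th:sharp} in Section \ref{sec:sharp}. The appendix provides the barriers needed in the plane.

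\section{Preliminaries}\label{sec:pre}

We abbreviate $A=A_s$, $\nu=\nu_s$ and
\[
\eps=1-s .
\]
Unless stated otherwise, the constants $c,C$ and those implicit in $\ls$ and $\asymp$ depend only on the parameters listed in Theorem \ref{th:main}. After a dilation we may assume $\diam\Omega\le1$. Functions on $\Omega$ are extended by zero, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $\psi_r=r^{-d}\psi(\cdot/r)$ for a convolution kernel $\psi$. We set
\[
r_j=2^{-j},\quad \Sigma_r=\{x\in\Omega: d_x<r\},\quad \Omega_r=\{x\in\Omega:d_x>r\},\quad S_j=\Sigma_{r_j}\setminus\Sigma_{r_{j+1}} .
\]
Dyadic sums will be estimated by Young's inequality on $\Z$. For example, if $\sigma\gtrsim1$, then
\begin{equation}\label{eq:young}
\big\|\big(r_j^{-\sigma}\|u\|_{L^p(\Sigma_{r_j})}\big)_{j\in\Z}\big\|_{\ell^p}\asymp\|d_x^{-\sigma}u\|_{L^p(\Omega)} .
\end{equation}
For $j\ge0$ we fix $\chi_j\in C_c^\infty(\Omega_{2r_j})$ with $\chi_j=1$ on $\Omega_{3r_j}$ and $|\nabla^n\chi_j|\ls r_j^{-n}$ for $n\le2$. Note that $\chi_0=0$. The functions $\zeta_j=\chi_j-\chi_{j-1}$, $j\ge1$, sum to $1$ in $\Omega$ and are supported in $\{2r_j<d_x\le6r_j\}$.

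As $\Omega$ is Lipschitz, there are finitely many $\phi_i\in C_c^\infty(\R^d)$ with $\sum\phi_i=1$ on $\overline\Omega$, unit vectors $e_i$, and $c_0,\rho_0\in(0,1)$ such that
\begin{equation}\label{eq:cone}
B_{c_0t}(x+te_i)\subset\Omega\qquad\text{if }x\in\overline\Omega,\ \dist(x,\supp\phi_i)\le\rho_0,\ 0<t\le\rho_0 .
\end{equation}
In particular $x-te_i\notin\overline\Omega$ if $x\in\supp\phi_i\cap\Sigma_{c_0t}$ and $t\le\rho_0$. The Sobolev inequality on lines parallel to $e_i$ gives, for $0<r\le\ell\le1$,
\begin{equation}\label{eq:trace}
\|z\|_{L^p(\partial\Omega)}+r^{-1/p}\|z\|_{L^p(\Sigma_r)}\ls\ell^{-1/p}\big(\|z\|_p+\ell\|\nabla z\|_p\big).
\end{equation}

The measure $\nu$ is symmetric, and for $r>0$, $0\le a\le s$,
\begin{equation}\label{eq:mom}
\int_{|h|<r}|h|^2\dd\nu\ls r^{2-2s},\qquad \int_{|h|<r}|h|^4\dd\nu\ls\eps r^{4-2s},\qquad\int_{|h|\ge r}|h|^a\dd\nu\ls\eps r^{a-2s}.
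\end{equation}
The symbol of $A$ is $m(\xi)=c_s\int|\xi\cdot\theta|^{2s}\mu(\mathrm d\theta)$ with $c_s\asymp1$, so $m(\xi)\asymp|\xi|^{2s}$. Let $X$ be the L\'evy process generated by $-A$, and let $k$ be the density of $X_1-X_0$. We parametrize the semigroup by length, $P_\ell f=e^{-\ell^{2s}A}f=k_\ell*f$. Then
\begin{equation}\label{eq:calderon}
f=P_Rf+\int_0^RAP_\ell f\dd(\ell^{2s}) .
\end{equation}
The next bounds are standard, see \cite{Pr} for the last one. We indicate why they are robust.

\begin{lemma}\label{lem:kernel}
We have $k\ls1$ on $\R^d$, $k\gtrsim1$ on $B_c(0)$, $\int(1+|x|)^s|\nabla^nk|\ls1$ for $n\le3$, and
\[
\PP_x\Big(\sup_{t\le\ell^{2s}}|X_t-x|>\rho\Big)\ls(\ell/\rho)^{2s}.
\]
\end{lemma}

\begin{proof}
Fourier inversion gives $k+|\nabla k|\ls1$ and $k(0)\gtrsim1$. Splitting $\nu$ at $|h|=1$, we write $k=k^0*\pi$. The symbol of the small jumps is at least $c|\xi|^{2s}-C$ and its derivatives are $O(1+|\xi|)$, so $k^0$ stays in a bounded set of Schwartz functions. The compound Poisson law $\pi$ satisfies $\int|x|^s\dd\pi\le\int_{|h|\ge1}|h|^s\dd\nu\ls1$. For the last claim, a jump of length at least $\rho$ occurs with probability $\ls(\ell/\rho)^{2s}$. The other jumps form a martingale of variance $\ls\ell^{2s}\rho^{2-2s}$, to which Doob's inequality applies.
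\end{proof}

Let $\tau$ be the exit time of $X$ from $\Omega$ and $Gf(x)=\EE_x\int_0^\tau f(X_t)\dd t$. Let $H^s_\Omega$ consist of the functions in $H^s(\R^d)$ that vanish outside $\Omega$; it is the closure of $C_c^\infty(\Omega)$. We put $\cE(v,w)=\frac12\iint\delta_hv\,\delta_hw\dd\nu\dd x$ and $\cE(v)=\cE(v,v)$. The operator $G$ is symmetric, and for $f\in L^2(\Omega)$ the function $Gf\in H^s_\Omega$ satisfies $\cE(Gf,v)=\int fv$ for all $v\in H^s_\Omega$, see \cite[Section 4.4]{FOT}. Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
G(Aw)(x)=w(x)-\EE_xw(X_\tau)\qquad\text{for }w\in C_b^2(\R^d).
\end{equation}
It holds in every bounded open set. By truncation, mollification and exhaustion of the set, it extends to continuous $w=O(1+|x|^s)$ for which the distribution $Aw$ is a bounded continuous function in that set.

\begin{lemma}\label{lem:exit}
For all $r>0$ we have $G\1_{\Sigma_r}\ls r^{2s}$. Moreover, there is $\beta_0\in(0,s_\star)$, independent of $s$ and $\mu$, such that for $\beta=\beta_0$
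\begin{equation}\label{eq:surv}
\PP_x(\tau>\ell^{2s})\ls(d_x/\ell)^\beta\qquad\text{for all }x\in\Omega,\ \ell>0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $|B_\rho(z)\setminus\Omega|\gtrsim\rho^d$ for $z\in\partial\Omega$ and $\rho>0$. The lower bound for $k$ therefore gives $c_1,c_2>0$ such that $\PP_x(\tau>\ell^{2s})\le1-c_2$ if $d_x\le c_1\ell$. So after each visit to $\overline{\Sigma_r}$ the process leaves $\Omega$ within the time $(r/c_1)^{2s}$ with probability at least $c_2$. The strong Markov property yields $G\1_{\Sigma_r}\le(r/c_1)^{2s}/c_2$.

Put $T_0=0$, $Y_n=\dist(X_{T_n},\partial\Omega)$ and $T_{n+1}=T_n+(Y_n/c_1)^{2s}$. Then $\PP_x(T_n<\tau)\le(1-c_2)^n$, and $\EE_xY_1^s\le Cd_x^s$ by Lemma \ref{lem:kernel}. If $\beta$ is small, H\"older's inequality gives
\[
\EE_x[Y_1^\beta;T_1<\tau]\le(1-c_2)^{1-\beta/s}C^{\beta/s}d_x^\beta\le(1-c_2/2)\,d_x^\beta .
\]
By iteration, $\EE_x\tau^{\beta/(2s)}\le c_1^{-\beta}\sum_n\EE_x[Y_n^\beta;T_n<\tau]\ls d_x^\beta$. Now apply Chebyshev's inequality.
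\end{proof}

In the plane the decay is better. The proof is given in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:plane}
Let $d=2$ and let $I\subset(1/2,1)$ be compact. There is $c_I>0$ such that, for $s\in I$, \eqref{eq:surv} holds with $\beta=s-1/2+c_I\le s$. The constants depend only on $I,\Omega,\lambda,\Lambda$.
\end{lemma}

\section{Functional inequalities}\label{sec:ineq}

\subsection{Inequalities for the Green operator}
Let $M_p(r,R)$ be the norm of $G:L^p(\Sigma_R)\to L^p(\Sigma_r)$. By symmetry $M_p(r,R)=M_{p'}(R,r)$. Lemma \ref{lem:exit} gives $M_\infty(r,R)\ls R^{2s}$ and hence $M_1(r,R)\ls r^{2s}$. By interpolation,
\begin{equation}\label{eq:easy}
M_p(r,R)\ls R^{2s}(r/R)^{2s/p}\qquad\text{for all }r,R>0 .
\end{equation}
Let $\|F\|_*=\sup\{\int Fv: v\in H^s_\Omega,\ \cE(v)\le1\}$, so that $\|F\|_*^2=\cE(GF)=\int_\Omega F\,GF$. The bound $M_2(r,r)\ls r^{2s}$ and duality give
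\begin{equation}\label{eq:poinc}
\|F\1_{\Sigma_r}\|_*\ls r^s\|F\|_2,\qquad\|v\|_{L^2(\Sigma_r)}\ls r^s\cE(v)^{1/2}\quad\text{for }v\in H^s_\Omega .
\end{equation}
Smooth right-hand sides gain another factor $r^{1/2}$.

\begin{lemma}\label{lem:rellich}
Let $F\in H^1(\R^d)$ and $Q^2=\|F\|_*(\|F\|_*+\|\nabla F\|_*)$. Then $\|GF\|_{L^2(\Sigma_r)}\ls r^{s+1/2}Q$ for all $r>0$.
\end{lemma}

\begin{proof}
In this proof $H^\alpha=H^\alpha(\R^d)$ carries the Fourier norm. By \eqref{eq:poinc} with $r=1$, $\cE(v)\asymp\|v\|_{H^s}^2$ on $H^s_\Omega$. Thus $u=GF$ satisfies $\|u\|_{H^s}\ls Q$. Let $v=\phi_iu$, $0<t\le\rho_0$ and $h\in B_{c_0t/2}(te_i)$. By \eqref{eq:cone}, the translates $v^{\theta h}=v(\cdot-\theta h)$, $0\le\theta\le1$, belong to $H^s_\Omega$. Since $\cE(v^h)=\cE(v)$,
\begin{equation}\label{eq:transl}
\tfrac12\cE(v-v^h)=\cE(v,v-v^h)=\int\phi_iF\,(v-v^h)+\big\langle[A,\phi_i]u,v-v^h\big\rangle .
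\end{equation}
The first term on the right equals $-\int_0^1\int h\cdot\nabla(\phi_iF)\,v^{\theta h}\dd x\dd\theta$, and so it is $\ls tQ^2$.

We claim the same bound for the second term. The formula for $m$ shows
\[
|m(\xi)-m(\xi')|\ls(1+|\xi-\xi'|)^2(1+|\xi|)^{(2s-1)^+}.
\]
As $\widehat{\phi_i}$ decays rapidly, $[A,\phi_i]:H^\alpha\to H^{\alpha-(2s-1)^+}$ is uniformly bounded for $0\le\alpha\le1$. If $s\ge1/2$, the second term is therefore $\ls\|u\|_{H^s}\|v-v^h\|_{H^{s-1}}\ls tQ^2$.

Let $s<1/2$, and suppose $\|u\|_{H^\alpha}\ls Q$ for some $\alpha\in[s,1/2]$. Then the second term is $\ls\|u\|_{H^\alpha}\|v-v^h\|_{H^{-\alpha}}\ls t^{2\alpha}Q^2$. The average of $|1-e^{ih\cdot\xi}|^2$ over $h\in B_{c_0t/2}(te_i)$ is $\gtrsim1$ for $|\xi|\ge1/t$. So \eqref{eq:transl} gives $\int_{|\xi|\ge1/t}|\xi|^{2s}|\hat v|^2\ls t^{2\alpha}Q^2$. Summing over dyadic $t$ and over $i$ yields $\|u\|_{H^{\alpha+s/2}}\ls Q$. Starting from $\alpha=s$, we may take $\alpha=1/2$ after at most $1/s_\star$ steps. This proves the claim.

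Finally, take $h=te_i$ with $t=2r/c_0$. Then $v^h=0$ on $\Sigma_r$, and \eqref{eq:poinc} gives
$\|v\|_{L^2(\Sigma_r)}\ls r^s\cE(v-v^h)^{1/2}\ls r^{s+1/2}Q$. If $2r/c_0>\rho_0$, the lemma follows directly from \eqref{eq:poinc}.
\end{proof}

Let $\beta\in[\beta_0,s]$ be an exponent for which \eqref{eq:surv} holds, and define
\[
b(p)=\max\Big\{\frac{2s+1}p-1-\beta\Big(\frac2p-1\Big),\ \frac s4\Big\}\quad\text{for }1<p\le2,\qquad b(p)=\frac2p\,b(2)\quad\text{for }p\ge2 .
\]

\begin{proposition}\label{prop:green}
If $1<p<\infty$ and $b(p)<\sigma<2s/p$, then
\[
\|d_x^{-\sigma}Gf\|_p\ls\Big(\frac1{\sigma-b(p)}+\frac1{2s/p-\sigma}\Big)\|d_x^{2s-\sigma}f\|_p .
\]
\end{proposition}

\begin{proof}
In Steps 1--3 let $0<r\le R\le1$ and $0<\ell\le R$, and let $f$ be bounded and vanish outside $\Sigma_R$. We estimate the images under $G$ of the terms in \eqref{eq:calderon}.

\textit{Step 1:} By Plancherel's theorem, $\|\nabla^nAP_\ell f\|_*\ls\ell^{-s-n}\|f\|_2$ for $n=0,1$. The translate $f(\cdot-h)$ vanishes in $\Omega\setminus\Sigma_{R+|h|}$. So \eqref{eq:poinc} and Lemma \ref{lem:kernel} give $\|\nabla^nP_Rf\|_*\ls R^{s-n}\|f\|_2$. From Lemma \ref{lem:rellich} and \eqref{eq:poinc} we obtain
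\begin{align*}
\|GAP_\ell f\|_{L^2(\Sigma_r)}&\ls(r/\ell)^s\min\{1,r/\ell\}^{1/2}\|f\|_2,\\
\|GP_Rf\|_{L^2(\Sigma_r)}&\ls R^{2s}(r/R)^{s+1/2}\|f\|_2 .
\end{align*}

\textit{Step 2:} For bounded $F$ and $\rho>0$, the Markov property at time $\rho^{2s}$ and \eqref{eq:surv} show
\[
|GF(x)|\le\|F\|_\infty\EE_x[\tau\wedge\rho^{2s}]+\|GF\|_\infty\PP_x(\tau>\rho^{2s})\ls(d_x/\rho)^\beta\big(\rho^{2s}\|F\|_\infty+\|GF\|_\infty\big).
\]
For $F=AP_\ell f$ take $\rho=\ell$. Here $\|F\|_\infty\ls\ell^{-2s}\|f\|_\infty$, and $\|GF\|_\infty\le2\|f\|_\infty$ by \eqref{eq:dynkin}. For $F=f(\cdot-h)$ take $\rho=R+|h|$ and use Lemma \ref{lem:exit}. The tail bound in Lemma \ref{lem:kernel} gives $\int(R+|h|)^{2s-\beta}k_R(h)\dd h\ls R^{2s-\beta}$. Hence
\begin{align*}
\|GAP_\ell f\|_{L^\infty(\Sigma_r)}&\ls\min\{1,r/\ell\}^\beta\|f\|_\infty,\\
\|GP_Rf\|_{L^\infty(\Sigma_r)}&\ls R^{2s}(r/R)^\beta\|f\|_\infty .
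\end{align*}

\textit{Step 3:} Let $p\le2$, $q=p'$ and
\[
a=2s-b(p)=\min\{(2s+1)/q+\beta(1-2/q),\,7s/4\}.
\]
We apply the Riesz--Thorin theorem to each term and integrate in $\ell$:
\[
M_q(r,R)\ls R^{2s}\Big(\frac rR\Big)^a+\int_0^r\Big(\frac r\ell\Big)^s\dd(\ell^{2s})+\int_r^R\Big(\frac r\ell\Big)^a\dd(\ell^{2s})\ls R^{2s}\Big(\frac rR\Big)^a .
\]

\textit{Step 4:} By duality, $M_p(r,R)\ls R^{2s}(r/R)^{b(p)}$ for $R\le r\le1$ and $p\le2$. Interpolation with $M_\infty(r,R)\ls R^{2s}$ extends this to $p\ge2$. Together with \eqref{eq:easy}, we get
\[
r_j^{-\sigma}M_p(r_j,r_n)\,r_n^{\sigma-2s}\ls
\begin{cases}2^{-(n-j)(\sigma-b(p))},&n\ge j\ge0,\\ 2^{-(j-n)(2s/p-\sigma)},&j\ge n\ge0.\end{cases}
\]
For general $f$, write $f=\sum_nf\1_{S_n}$ and apply Young's inequality.
\end{proof}

\subsection{Comparison with a second-order operator}\label{sec:comp}
In this subsection we assume
\begin{equation}\label{eq:adm}
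1+s_\star/4\le p\le p^\star,\qquad s_\star/p^\star\le\sigma\le s-s_\star^2/8 .
\end{equation}
The second condition holds for $\sigma=s/p$. It also holds for $\sigma\in[1/2,3/4]$ if $s\ge7/8$. Let $u$ be a distributional solution of \eqref{eq:main} with $g=0$ for which
\[
\sU=\|d_x^{-\sigma}u\|_p,\qquad\sF=\|d_x^{2s-\sigma}f\|_p,\qquad\sK=\sF+\eps\,\sU
\]
are finite. We put $\varpi(v,t)=\sup_{|y|\le t}\|\delta_yv\|_p$ and
\[
\|v\|_{\sigma,p}=\|v\|_p+\big\|\big(r_j^{-\sigma}\varpi(v,r_j)\big)_{j\in\Z}\big\|_{\ell^p}.
\]
Then $\|v\|_{B^\sigma_{p,q}(\Omega)}\ls\|v\|_{\sigma,p}$ for $q\ge p$.

\begin{lemma}\label{lem:crude}
We have $\|u\|_{\sigma,p}\ls\sU+\sF$.
\end{lemma}

\begin{proof}
Fix $j\ge1$ and write $r=r_j$, $\zeta=\zeta_j$, $v=\zeta u$ and
\[
\alpha_j=r^{-\sigma}\Big(r^{2s}\|\zeta f\|_p+\|u\|_{L^p(\Sigma_{8r})}+r^{2s}\int_{|h|\ge r}\|u\|_{L^p(\Sigma_{8|h|})}\,\nu(\mathrm dh)\Big).
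\]
By \eqref{eq:young}, \eqref{eq:mom} and Minkowski's inequality, $\|(\alpha_j)\|_{\ell^p}\ls\sU+\sF$. Let $\varphi$ be smooth with bounded derivatives. Testing the equation with $\zeta\varphi$ gives
\[
\int vA\varphi=\int\zeta f\varphi+\int u(x)\ \mathrm{p.v.}\!\int\delta_h\zeta(x)\,\varphi(x+h)\,\nu(\mathrm dh)\dd x .
\]
Note that $\delta_h\zeta(x)=0$ unless $d_x<8\max\{r,|h|\}$. For $|h|<r$ we write $\varphi(x+h)=\varphi(x)+\delta_h\varphi(x)$ and use
\[
\Big|\mathrm{p.v.}\!\int_{|h|<r}\delta_h\zeta\dd\nu\Big|\ls r^{-2s},\qquad\int_{|h|<r}\frac{|h|}r\min\Big\{1,\frac{|h|}\ell\Big\}\dd\nu\ls(r\ell)^{-s}.
\]
The second bound follows from the Cauchy--Schwarz inequality. Thus, for $0<\ell\le r$,
\[
\Big|\int vA\varphi\Big|\ls\alpha_jr^\sigma(r\ell)^{-s}\big(\|\varphi\|_{p'}+\ell\|\nabla\varphi\|_{p'}\big).
\]
The choice $\varphi=\delta_{-y}P_\ell\psi$ with $\psi\in C_c^\infty(\R^d)$ shows $\|\delta_yAP_\ell v\|_p\ls\alpha_jr^\sigma(r\ell)^{-s}\min\{1,|y|/\ell\}$. Let $\sigma'=(s+\sigma)/2$. From \eqref{eq:calderon} with $R=r$ and $\|v\|_p\ls\alpha_jr^\sigma$ we obtain
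\[
\varpi(\zeta_ju,t)\ls\alpha_jr_j^\sigma\min\{1,t/r_j\}^{\sigma'} .
\]
Now sum over $j$ and apply Young's inequality.
\end{proof}

Let $L=-\frac12\int(\theta\cdot\nabla)^2\mu(\mathrm d\theta)$. This operator is uniformly elliptic, since $\lambda\le\Lambda^{1-s}(\int|e\cdot\theta|^2\dd\mu)^s$ for $|e|=1$. The point of the next result is that $\sU$ enters only with the factor $\eps$.

\begin{proposition}\label{prop:dec}
There are $z_j\in C^\infty(\R^d)$ and $\alpha_j\ge0$, $j\ge1$, with
\begin{equation}\label{eq:zj}
\|z_j\|_p+r_j\|\nabla z_j\|_p\ls r_j^\sigma\alpha_j,\qquad\|(\alpha_j)\|_{\ell^p}\ls\sK,
\end{equation}
such that $L\big(u-\sum_jz_j\big)=0$ in $\Omega$.
\end{proposition}

\begin{proof}
\textit{Step 1:} Let $\psi\in C_c^\infty(B_1)$ with $\|\psi\|_{C^4}\ls1$. We have $L\psi=-\frac12\int_{|h|<1}(h\cdot\nabla)^2\psi\dd\nu$. Taylor's formula and \eqref{eq:mom} therefore give
\[
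L\psi=A\psi+\eps\vartheta,\qquad\int\vartheta=0,\qquad\int(1+|y|)^s|\vartheta(y)|\dd y\ls1 .
\]
By the equation, $u*(L\psi)_r=r^{2s}f*\psi_r+\eps\,u*\vartheta_r$ in $\Omega_{2r}$. Since $\vartheta$ has mean zero,
\[
\|u*(L\psi)_r\|_{L^p(\Omega_{2r})}\ls r^{2s}\|f\|_{L^p(\Omega_r)}+\eps\int|\vartheta(y)|\,\varpi(u,r|y|)\dd y .
\]
Using Lemma \ref{lem:crude}, we conclude
\begin{equation}\label{eq:test}
\big\|\big(r_j^{-\sigma}\|u*(L\psi)_{r_j}\|_{L^p(\Omega_{2r_j})}\big)_{j\ge1}\big\|_{\ell^p}\ls\sF+\eps\|u\|_{\sigma,p}\ls\sK .
\end{equation}

\textit{Step 2:} Choose a mollifier $\eta$ that is radial in the coordinates in which $L=-\Delta$, with small support of fixed size. The function $\eta-\eta_2$ is radial in these coordinates and has mean zero. By Newton's theorem, $\eta-\eta_2=L\psi$ for some $\psi\in C_c^\infty(B_1)$. Put $u_j=u*\eta_{r_j}$ and $v_j=u_j-u_{j-1}=u*(L\psi)_{r_j}$. Applying \eqref{eq:test} to $\psi$, $\nabla\psi$ and $\eta$, we see that
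\[
\alpha_j:=r_j^{-\sigma}\big\||v_j|+r_j|\nabla v_j|+r_j^2|Lu_j|\big\|_{L^p(\Omega_{2r_j})}
\]
satisfies $\|(\alpha_j)\|_{\ell^p}\ls\sK$. Moreover,
\[
\chi_jLu_j-\chi_{j-1}Lu_{j-1}=L(\chi_{j-1}v_j)+T_j,\qquad T_j:=\zeta_jLu_j-[L,\chi_{j-1}]v_j .
\]
The left-hand sides sum to $Lu$ in $\mathcal D'(\Omega)$. We have $T_j\in C_c^\infty(\Sigma_{7r_j})$ and $\|T_j\|_p\ls r_j^{\sigma-2}\alpha_j$.

\textit{Step 3:} It remains to find smooth $y_j$ with $Ly_j=T_j$ in $\Omega$ and $\|y_j\|_p+r_j\|\nabla y_j\|_p\ls r_j^2\|T_j\|_p$, for then $z_j=\chi_{j-1}v_j+y_j$ is as required. Let $N_{ij}$ be the convolution of $\phi_iT_j$ with the fundamental solution of $L$. The Calder\'on--Zygmund inequality gives $\|\nabla^2N_{ij}\|_p\ls\|T_j\|_p$. If $14r_j\le c_0\rho_0$, set $h_{ij}=7r_je_i/c_0$ and
\[
y_j=\sum_i\big(N_{ij}-2N_{ij}(\cdot+h_{ij})+N_{ij}(\cdot+2h_{ij})\big).
\]
As a sum of second differences, $y_j$ obeys the required bounds. By the remark after \eqref{eq:cone}, both translates of $\phi_iT_j$ vanish in $\Omega$, so $Ly_j=T_j$ there. For the remaining $j$ we have $r_j\gtrsim1$, and we multiply $\sum_iN_{ij}$ by a fixed cutoff function that equals $1$ on $\Omega$.
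\end{proof}

\subsection{Robust estimates}
We use the following classical results. They are stated in the literature for the Laplacian and carry over to $L$ by a linear change of variables. Let $D$ be a bounded Lipschitz domain. For $z\in\partial D$ put $\mathcal C(z)=\{x\in D:|x-z|<24\dist(x,\partial D)\}$ and
\[
w^*(z)=\sup_{\mathcal C(z)}|w|,\qquad \mathcal Sw(z)^2=\int_{\mathcal C(z)}|\nabla w(x)|^2\,|x-z|^{2-d}\dd x .
\]
There is $p_0\in[7/4,2)$ such that, for $p_0\le p\le p^\star$ and all $w\in C(\overline D)$ with $Lw=0$ in $D$,
\begin{equation}\label{eq:dahl}
\|w^*\|_{L^p(\partial D)}+\|\mathcal Sw\|_{L^p(\partial D)}\le C\|w\|_{L^p(\partial D)},
\end{equation}
see \cite{Da77,Da79,Da80}. If in addition $w=v$ on $\partial D$ for some $v\in C^\infty(\R^d)$, then by \cite[Theorem 0.5]{JK}
\begin{equation}\label{eq:jk}
v-w\in W^{1,p_0}_0(D),\qquad\|\nabla(v-w)\|_{L^{p_0}(D)}\le C\|\nabla v\|_{L^{p_0}(D)} .
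\end{equation}
Here $p_0$ and $C$ depend only on $d$, $p^\star$, the ellipticity of $L$ and the Lipschitz character of $D$.

Let $V$ be a smooth vector field with $|V|\le1$ that is transversal to $\partial\Omega$ and points inward. There is $t_0>0$ such that the domains $D_t=(\mathrm{id}+tV)(\Omega)$, $0<t<t_0$, are uniformly Lipschitz and satisfy $\Omega_t\subset D_t\Subset\Omega$, and such that $(x,t)\mapsto x+tV(x)$ is bi-Lipschitz on $\partial\Omega\times(0,t_0)$, see \cite[Section 4]{HMT}. We fix one $p_0$ for $\Omega$ and all $D_t$, and an integer $n_0\ge2$ with $r_{n_0}<t_0$.

\begin{lemma}\label{lem:harm}
Let $p_0\le p\le p^\star$ and $Lw=0$ in $\Omega$. Put $W_n=r_n^{-1/p}\|w\|_{L^p(\Sigma_{r_n})}$ and $E_j=r_j^{1-1/p}\|\nabla w\|_{L^p(S_j)}$. Then
\begin{align}
\|w\|_{L^p(\Omega)}+\|(E_j)_{0\le j\le n-2}\|_{\ell^{\bar p}}&\ls W_n&&\text{for }n\ge n_0,\label{eq:h1}\\
\eps^{1/q-1/\bar p}\,\|w\|_{B^{s/p}_{p,q}(\Omega)}&\ls\eps^{1/p}\|d_x^{-s/p}w\|_{L^p(\Omega)}&&\text{for }q\in\{p,\bar p\}.\label{eq:h2}
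\end{align}
\end{lemma}

\begin{proof}
\textit{Step 1:} Averaging over $t\in(r_n/2,r_n)$, we find $D=D_t$ with $\|w\|_{L^p(\partial D)}\ls W_n$. The estimate for $w^*$ bounds $\|w\|_{L^p(D)}$, and $\Omega\setminus D\subset\Sigma_{r_n}$. For $j\le n-2$ and $x\in S_j$ we have $r_j/4\le\dist(x,\partial D)\le r_j$. For $z\in\partial D$ let $G_j(z)$ be the supremum of $r_j|\nabla w|$ over $S_j\cap B_{2r_j}(z)$. Fubini's theorem gives $E_j\ls\|G_j\|_{L^p(\partial D)}$, and the mean value property gives $\sum_{j\le n-2}G_j^2\ls(\mathcal Sw)^2$. Now \eqref{eq:h1} follows from \eqref{eq:dahl}, by $\ell^2\subset\ell^p$ if $p\ge2$ and by Minkowski's inequality if $p\le2$.

\textit{Step 2:} Let $t=2|y|/c_0\le\rho_0$, $x\in\Omega\cap\supp\phi_i$ and $x+y\in\Omega$. We integrate $\nabla w$ along the polygon with vertices $x$, $x+te_i$, $x+y+te_i$, $x+y$. By \eqref{eq:cone},
\begin{align*}
\|\delta_yw\|_{L^p(\Omega\cap(\Omega-y))}&\ls\int_0^t\|\nabla w\|_{L^p(\Omega\setminus\Sigma_{c_0\rho})}\dd\rho+|y|\,\|\nabla w\|_{L^p(\Omega\setminus\Sigma_{|y|})}\\
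&\ls\sum_j\min\{r_j,|y|\}\,\|\nabla w\|_{L^p(S_j)} .
\end{align*}
Young's inequality gives $\|w\|_{B^{s/p}_{p,q}(\Omega)}\ls\|w\|_{L^p(\Omega)}+\|(2^{-j\eps/p}E_j)_{j\ge0}\|_{\ell^q}$.

\textit{Step 3:} Let $N=n_0+\lceil1/\eps\rceil\asymp1/\eps$ and $I_l=\{lN,\dots,(l+1)N-1\}$ for $l\ge0$. We use H\"older's inequality on $I_l$ and average the $p$-th power of \eqref{eq:h1} over $n\in I_{l+2}$:
\[
\|w\|^p_{L^p(\Omega)}+\eps^{p/q-p/\bar p}\|(E_j)\|^p_{\ell^q(I_l)}\ls\eps\sum_{n\in I_{l+2}}W_n^p .
\]
Multiply by $2^{-lN\eps}$, which is comparable to $2^{-n\eps}$ for $n\in I_l\cup I_{l+2}$, and sum over $l$. As $q\ge p$, Step 2 shows that the $p$-th power of the left-hand side of \eqref{eq:h2} is
\[
\ls\eps\sum_n2^{-n\eps}W_n^p=\eps\sum_nr_n^{-s}\|w\|^p_{L^p(\Sigma_{r_n})}.
\]
We conclude with \eqref{eq:young}.
\end{proof}

\begin{proposition}\label{prop:robust}
Let $p_0\le p\le p^\star$, $\sigma=s/p$ and $q\in\{p,\bar p\}$, and let $u$ be as in Section \ref{sec:comp}. Then
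\[
\eps^{1/q-1/\bar p}\,\|u\|_{B^{s/p}_{p,q}(\Omega)}\ls\eps^{-1/p'}\,\sK .
\]
\end{proposition}

\begin{proof}
Let $z=\sum_jz_j$ be given by Proposition \ref{prop:dec}. From $\varpi(z_j,t)\ls\alpha_jr_j^\sigma\min\{1,t/r_j\}$ we get $\|z\|_{\sigma,p}\ls\sK$. By \eqref{eq:zj} and \eqref{eq:trace},
\[
r_n^{-\sigma}\|z_j\|_{L^p(\Sigma_{r_n})}\ls\alpha_j\min\big\{(r_j/r_n)^\sigma,(r_n/r_j)^{\eps/p}\big\},
\]
so $\|d_x^{-\sigma}z\|_{L^p(\Omega)}\ls\sK/\eps$. Since $\sU\le\sK/\eps$, the $L$-harmonic function $w=u-z$ satisfies $\|d_x^{-\sigma}w\|_{L^p(\Omega)}\ls\sK/\eps$. Now apply \eqref{eq:h2}.
\end{proof}

For $s$ near $1$, Proposition \ref{prop:green} yields \eqref{eq:green} only for $p\ge2-O(\eps)$. The next result provides an interval of fixed length.

\begin{proposition}\label{prop:below}
There are $s_1\in[7/8,1)$ and $\kappa_1\in(0,2-p_0]$ such that \eqref{eq:green} holds for $s\ge s_1$ and $2-\kappa_1\le p\le2$.
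\end{proposition}

\begin{proof}
Let $s\ge7/8$. First take $p=p_0$ and $\sigma=1/p_0+\gamma$ with $0<\gamma\le1/8$, so that $\sigma\in[1/2,3/4]$. Let $f$ be bounded and $u=Gf$. Then $\sU<\infty$ by \eqref{eq:easy}. Let $z_j$ be as in Proposition \ref{prop:dec}, and let $w_j$ be the $L$-harmonic function in $\Omega$ with boundary values $z_j$. For $r_j\le r\le1$, \eqref{eq:dahl} and \eqref{eq:trace} give
\[
\|w_j\|_{L^p(\Sigma_r)}\ls r^{1/p}\|w_j^*\|_{L^p(\partial\Omega)}\ls(r/r_j)^{1/p}r_j^\sigma\alpha_j .
\]
For $r\le r_j$, Hardy's inequality and \eqref{eq:jk} give $\|z_j-w_j\|_{L^p(\Sigma_r)}\ls r\,r_j^{\sigma-1}\alpha_j$. Hence
\[
r^{-\sigma}\|z_j-w_j\|_{L^p(\Sigma_r)}\ls\alpha_j\min\big\{(r_j/r)^\gamma,(r/r_j)^{1/4}\big\}.
\]
It follows that $v=\sum_j(z_j-w_j)$ converges in $L^p(\Omega)$ and that $\|d_x^{-\sigma}v\|_{L^p(\Omega)}\le C_1\sK/\gamma$, where $C_1$ is independent of $s$ and $\gamma$. The function $w=u-v$ is $L$-harmonic, and $W_n=O(r_n^\gamma)$. So $u=v$ by \eqref{eq:h1}, and therefore $\gamma\,\sU\le C_1(\sF+\eps\sU)$. For $\eps\le1/(16C_1)$ we choose $\gamma=2C_1\eps$ and absorb the last term. This proves
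\begin{equation}\label{eq:two}
\eps\|d_x^{-\sigma}Gf\|_p\ls\|d_x^{2s-\sigma}f\|_p
\end{equation}
for $p=p_0$ and $\sigma=s/p_0+C_2\eps$, where $C_2=2C_1+1/p_0$. Monotone convergence removes the assumption that $f$ is bounded.

Since $b(2)=s/2-\eps/2$, Proposition \ref{prop:green} gives \eqref{eq:two} also for $p=2$ and $\sigma=s/2-a\eps$, $0\le a\le1/4$. By interpolation with change of weights \cite{SW}, \eqref{eq:two} holds for
\[
\frac1p=\frac{1-\theta}2+\frac\theta{p_0},\qquad\sigma=\frac sp+\big(\theta C_2-(1-\theta)a\big)\eps .
\]
Whenever $0\le\theta\le1/(1+4C_2)$, we can choose $a$ such that $\sigma=s/p$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:energy}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\sigma=s/p$. Note that $2-2\eps\le p_s\le1+s$. We increase $s_1$ so that $p_s\ge2-\kappa_1/2$ for $s\ge s_1$. We will take $\kappa\le\min\{\kappa_1/2,s_\star/4\}$, which ensures \eqref{eq:adm}.

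\textit{Step 1:} We prove \eqref{eq:green} for $p_s-\kappa\le p\le p^\star$. If $p\ge2$, then $s/p-b(p)=\min\{\eps,s/2\}/p$, and Proposition \ref{prop:green} applies. If $p\le2$ and $s\ge s_1$, we use Proposition \ref{prop:below}.

Let $p\le2$ and $s\le s_1$. With $\bar\beta=(s-\frac{d-1}2)^+$ we have $p_s=(1+s-2\bar\beta)/(1-\bar\beta)$. The estimate \eqref{eq:surv} holds for some $\beta\in[\beta_0,s]$ with $\beta-\bar\beta\gtrsim1$. Indeed, Lemma \ref{lem:exit} suffices if $\bar\beta\le\beta_0/2$, and otherwise we also use Lemma \ref{lem:plane} with $I=[(1+\beta_0)/2,s_1]$. Now
\[
\frac sp-b(p)=\min\Big\{1-\beta-\frac{1+s-2\beta}p,\ \frac sp-\frac s4\Big\}.
\]
The second entry is at least $s/4$. The first is increasing and $2$-Lipschitz in $p\ge1$, and at $p=p_s$ it equals $(\beta-\bar\beta)(2/p_s-1)\gtrsim1$. For small $\kappa$ we thus have $s/p-b(p)\gtrsim1$, and Proposition \ref{prop:green} applies again.

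In all three cases the interval $\big(\max\{b(p),s/p\},\min\{s,2s/p\}\big)$ has length $\gtrsim1$. In the second case this is because $b(p)\le5/7$ and $s\ge7/8$. Proposition \ref{prop:green} at the midpoint of this interval, together with $d_x\le1$, gives
\begin{equation}\label{eq:green2}
\|d_x^{-s/p}Gf\|_p\ls\|d_x^sf\|_p .
\end{equation}

\textit{Step 2:} Let $g=0$ and $u=Gf$. Truncating $f$ and using \eqref{eq:green}, we see that $u$ is a distributional solution with $\sK\ls\sF$. For $q\in\{p,\bar p\}$ we obtain
\begin{equation}\label{eq:final}
\eps^{1/q-1/\bar p}\|u\|_{B^\sigma_{p,q}(\Omega)}+\eps^{1/p}\,\sU\ls\eps^{-1/p'}\sF ,
\end{equation}
from Proposition \ref{prop:robust} if $s\ge s_1$ and from Lemma \ref{lem:crude} if $s\le s_1$. By \eqref{eq:green2} and Lemma \ref{lem:crude}, the left-hand side is also $\ls\|d_x^sf\|_p$. The choice $q=\bar p$ gives \eqref{eq:est}, and $q=p$ gives $u\in W^{s/p,p}(\Omega)$. If $p\ge p_s$, then $1/p-1/\bar p\le\eps$, and so $\eps^{1/p-1/\bar p}\ge\eps^\eps\ge1/2$. This proves the last assertion of the theorem for $g=0$.

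\textit{Step 3:} For general $g$ and $x\in\Omega$, put $f_g(x)=\int(g\1_{\Omega^c})(x+h)\,\nu(\mathrm dh)$. By Fubini's theorem, $u=u_0+g\1_{\Omega^c}$ solves \eqref{eq:main} if and only if $u_0$ solves it with the data $f+f_g$ and $0$. Since $\nu(\Omega^c-x)\ls\eps d_x^{-2s}$, H\"older's inequality gives
\begin{equation}\label{eq:fg}
\eps^{1-p}\|d_x^{2s-\sigma}f_g\|_p^p\ls\int_\Omega d_x^s\int|g\1_{\Omega^c}|^p(x+h)\,\nu(\mathrm dh)\dd x=\|g\|^p_{L^p(\Omega^c;\omega_s)} .
\end{equation}
We take $u_0=Gf+Gf_g$ and apply Step 2 to both terms.

\textit{Step 4:} To prove uniqueness, let $u\in W^{\sigma,p}(\Omega)$ be a solution with $f=g=0$. In this step constants may depend on $s$. As $\sigma p<1$, the fractional Hardy inequality \cite[(17)]{Dy} gives $d_x^{-\sigma}u\in L^p(\Omega)$. Thus $\iota(t)=t^{-\sigma}\|u\|_{L^p(\Sigma_t)}$ is bounded and tends to $0$ as $t\to0$. Let $\eta\in C_c^\infty(B_{1/2})$ be a mollifier, and put
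\[
w=(u\1_{\Omega\setminus\Sigma_{2r}})*\eta_r\in C_c^\infty(\Omega),\qquad z=(u\1_{\Sigma_{2r}})*\eta_r .
\]
For $x\in\Omega\setminus\Sigma_{6r}$ the equation gives $Aw(x)=-Az(x)=\int_{|h|\ge d_x/2}z(x+h)\,\nu(\mathrm dh)$. Hence $\|d_x^{2s-\sigma}Aw\|_{L^p(S_j\setminus\Sigma_{6r})}\ls r_j^{-\sigma}\|z\|_p$, and the sum over all $j$ with $r_j\ge6r$ is $\ls\iota(2r)$. In $\Sigma_{6r}$ we split $\nu$ at $|h|=r$ and find
\[
\|Aw\|_{L^p(\Sigma_{6r})}\ls r^{-2s}\|u\|_{L^p(\Sigma_{8r})}+\int_{|h|\ge r}\|u\|_{L^p(\Sigma_{8|h|})}\,\nu(\mathrm dh).
\]
Altogether, by dominated convergence,
\[
\|d_x^{2s-\sigma}Aw\|_{L^p(\Omega)}\ls\iota(8r)+\int_{|h|\ge1}|h|^\sigma\iota(8r|h|)\,\nu(\mathrm dh)\to0\qquad\text{as }r\to0 .
\]
By \eqref{eq:dynkin} we have $w=G(Aw)$, so \eqref{eq:green} shows $w\to0$ in $L^p$. Since also $w\to u$, we conclude $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:energy}]
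Let $p=2$ and $\sigma=s/2$. Let $\nu'$ be either $\nu$ or the measure obtained by replacing $\mu$ with the surface measure. Denote its carr\'e du champ by $\Gamma'$ and its energy by $\cE'$. Comparing symbols, we see that $\cE'\asymp\cE$. We claim that $u=Gf$ satisfies
\begin{equation}\label{eq:cacc}
\int_\Omega d_x^s\,\Gamma'(u)\ls\|u\|^2_{H^{s/2}(\Omega)}+\sF^2+\eps\sU^2 .
\end{equation}
By \eqref{eq:final} and Fatou's lemma we may assume that $f$ is bounded, so that $u\in H^s_\Omega$.

Put $J(x)=\int_{|h|\ge d_x/12}|\delta_hu(x)|^2(\nu+\nu')(\mathrm dh)$. In the domain of integration, both $d_x$ and $d_{x+h}$ are at most $13|h|$. So Fubini's theorem and \eqref{eq:mom} give $\int_\Omega d_x^sJ\ls\eps\sU^2$.

Cover $\Omega$ by balls $B=B_\rho(x_0)$ with $\rho=d_{x_0}/8$ such that the balls $4B$ have bounded overlap. Let $\zeta\in C_c^\infty(3B)$ be a cutoff function with $\zeta=1$ on $2B$ and $|\nabla\zeta|\ls1/\rho$. Let $v$ be $u$ minus its mean over $4B$. We test the equation with $\zeta^2v$. For $|h|<\rho$ we use the identity
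\[
|\delta_h(\zeta v)|^2=\delta_hv\,\delta_h(\zeta^2v)+v\,v(\cdot+h)\,|\delta_h\zeta|^2 ,
\]
and we move the longer jumps to the right-hand side. This yields
\[
\cE(\zeta v)\ls\int_{4B}\Big(|f|+\int_{|h|\ge\rho}|\delta_hu|\dd\nu\Big)|v|+\rho^{-2s}\int_{4B}v^2\ls\int_{4B}\big(\rho^{2s}f^2+J+\rho^{-2s}v^2\big).
\]
Furthermore,
\[
\int_B\Gamma'(u)\le2\cE'(\zeta v)+\int_BJ,\qquad\rho^{-s}\int_{4B}v^2\ls\int_{4B}\int_{4B}\frac{|u(x)-u(y)|^2}{|x-y|^{d+s}}\dd y\dd x .
\]
Multiplying the bound for $\int_B\Gamma'(u)$ by $\rho^s$ and summing over the balls proves \eqref{eq:cacc}.

Now let $u=u_0+g\1_{\Omega^c}$ with $u_0=G(f+f_g)$. By \eqref{eq:cacc}, \eqref{eq:est} and \eqref{eq:fg}, we have $\int_\Omega d_x^s\Gamma'(u_0)\ls|f|_{s,2}^2+\|g\|^2_{L^2(\Omega^c;\omega_s)}$. The isotropic choice of $\nu'$ bounds the double integral in the theorem. The choice $\nu'=\nu$ and the identity in \eqref{eq:fg} bound $\int_\Omega d_x^s\Gamma_s(u)$. For the reverse inequality, insert $|g(x+h)|^2\le2|\delta_hu(x)|^2+2u(x)^2$ into that identity and use $\nu(\Omega^c-x)\ls\eps d_x^{-2s}$.
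\end{proof}

\section{Optimality}\label{sec:sharp}

In this section $s$ and $\mu$ are fixed, $e_1,\dots,e_d$ is the standard basis, and we drop the normalization of $\diam\Omega$. Implicit constants may depend on everything except the small parameter $r$.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\textit{Step 1:} Suppose that $E\subset\partial\Omega$ is compact and Ahlfors regular of dimension $\alpha$, where a point has $\alpha=0$, and that for some $\beta>0$
\begin{equation}\label{eq:slow}
G1\gtrsim r^\beta\quad\text{on }B_{cr}(z+re_d)\qquad\text{for all $z\in E$ and small $r$.}
\end{equation}
We claim that the conclusion of the theorem holds in $\Omega$ whenever
\begin{equation}\label{eq:fail}
p<\frac{d-\alpha-s}{d-\alpha-2s+\beta}.
\end{equation}
Let $E(r)=\{x:\dist(x,E)\le r\}$. Choose a smooth $g$ with $\1_{E(Nr)}\le g\le\1_{E(2Nr)}$. Since $E(2Nr)$ is covered by $O(r^{-\alpha})$ balls of radius $r$, we have $\|g\|^p_{L^p(\Omega^c;\tau_s)}\ls r^{d-\alpha-s}$. The solution with $f=0$ is $u(x)=g(x)-G(Ag)(x)=\EE_xg(X_\tau)$. We fix $N$ so large that $u\ge1/2$ on $E(r)$. This is possible by \eqref{eq:surv} and Lemma \ref{lem:kernel}, both with $\ell=N^{1/2}r$. Let $T$ be the first entrance time of $E(r)$. The strong Markov property and Lemma \ref{lem:exit} give
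\[
u(x)\ge\tfrac12\PP_x(T<\tau)\gtrsim r^{-2s}G\1_{E(r)}(x).
\]
By the symmetry of $G$ and \eqref{eq:slow}, $\|u\|_{L^1(\Omega)}\gtrsim r^{-2s}\int_{E(r)}G1\gtrsim r^{d-\alpha-2s+\beta}$. Normalizing $g$ and letting $r\to0$ proves the claim.

\textit{Step 2:} Let $d\ge1+2s$, so that $p_s=1+s$. If $d>1+2s$, let $E'\subset[0,1]^{d-1}$ be a self-similar Cantor set of dimension $\alpha$ slightly below $d-1-2s$. If $d=2$ and $s=1/2$, let $E'=\{0\}$. We choose $\alpha$ and $\beta>0$ such that \eqref{eq:fail} holds, and set $E=E'\times\{0\}$ and
\[
K=\{x:x_d\le-M\dist(x',E')\},\qquad\Omega=\{x:|x'|<d+1,\ x_d<2\}\setminus K .
\]
This is a bounded Lipschitz domain. We show that \eqref{eq:slow} holds if $M$ is large.

Let $c_1=\PP_0(X_1\cdot e_d\ge1)>0$, and fix $\Theta\ge2$ with $\Theta^{-\beta}\le c_1/2$. We claim that there are $Z,M\ge1$ such that, whenever $0<\rho\le1$ and $x_d\ge\rho$,
\begin{equation}\label{eq:step}
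\PP_x\big(X_t\in B_{Z\rho}(x)\setminus K\text{ for all }t\le(\Theta\rho)^{2s},\ \ X_{(\Theta\rho)^{2s}}\cdot e_d\ge\Theta\rho\big)\ge c_1/2 .
\end{equation}
We rescale to $\rho=1$, which replaces $E'$ by $E'/\rho$, and put $T=\Theta^{2s}$. The condition on the final position has probability at least $c_1$. Choose $Z$ and $t_1>0$ such that, outside an event of probability $c_1/4$, the path stays in $B_Z(x)$ up to time $T$ and in $B_{1/2}(x)$ up to time $t_1$. Such a path can meet $K$ only if
\begin{equation}\label{eq:bad}
\dist(X_t',E'/\rho)\le\delta:=Z/M\quad\text{and}\quad|X_t-x|\le Z\qquad\text{for some }t\in[t_1,T].
\end{equation}
It suffices to show that the probability of \eqref{eq:bad} tends to $0$ as $\delta\to0$, uniformly in $x$ and $\rho$.

By Ahlfors regularity, the set $\{y\in B_{Z+1}(x):\dist(y',E'/\rho)\le2\delta\}$ has measure $O(\delta^{d-1-\alpha})$. The transition densities are bounded for $t\ge t_1$, so the expected time spent in this set during $[t_1,T+1]$ has the same bound. After the first time at which \eqref{eq:bad} occurs, the process remains in the set for the time $c\delta^{2s}$ with probability at least $1/2$. Hence \eqref{eq:bad} has probability $O(\delta^{d-1-\alpha-2s})$, which suffices if $d>1+2s$. If $d=2$ and $s=1/2$, the Markov property at time $t_1$ bounds the probability by
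\[
\PP_0(|X_{t_1}|>R)+C\int_{|y|\le R+Z+1}\PP_0\Big(\inf_{t\le T}|y+X'_t|\le\delta\Big)\dd y
\]
for every $R>0$. Here $X'$ is a Cauchy process, which does not hit points. So the integral tends to $0$ as $\delta\to0$, and we then let $R\to\infty$. This proves \eqref{eq:step}.

Now start in $B_{r/2}(z+re_d)$, $z\in E$, and apply \eqref{eq:step} successively with $\rho=\Theta^nr/2$, $n=0,1,\dots$, as long as $\rho\le1/(4Z)$. All steps succeed with probability $\gtrsim r^\beta$. In that event the path avoids $K$, moves by at most $1/2$, and has run for a time at least $(4Z)^{-2s}$. Since $G1(x)=\EE_x\tau$, this gives \eqref{eq:slow}.

\textit{Step 3:} Let $d=2$ and $s>1/2$. We take $E=\{0\}$ and $\beta$ slightly larger than $s-1/2$, so that \eqref{eq:fail} holds. The function $H=H_{-e_2}$ from Lemma \ref{lem:barrier} satisfies $H(-e_2)<0<H(e_2)$. So $H\le0$ on a narrow closed sector $K$ around $-e_2$. Let $\Omega=B_1\setminus K$. Let $\psi\ge0$ be smooth, equal to $0$ on $B_{1/2}$, and equal to $C|x|^\beta\ge H$ outside $B_1$. Then $H-\psi\le0$ on $\Omega^c$, and $A(H-\psi)=-A\psi$ is bounded and continuous in $\Omega$. By \eqref{eq:dynkin}, $H-\psi\ls G1$ in $\Omega$. This gives \eqref{eq:slow}.
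\end{proof}

\appendix
\section{Barriers in the Plane}\label{sec:app}

Let $d=2$, $1/2<s<1$ and $a=2s-1$.

\begin{lemma}\label{lem:barrier}
For $0<\beta<a$ there are numbers $c_\pm$, depending continuously on $(s,\beta)$, such that for every unit vector $e$ the continuous, $\beta$-homogeneous function
\[
H_e(x)=\int_{\{\theta\in\mathbb S^1:\,\theta\cdot e>0\}}\frac{c_+((x\cdot\theta)^+)^\beta+c_-((x\cdot\theta)^-)^\beta}{(e\cdot\theta)^{1+\beta-a}\,m(\theta)}\dd\theta
\]
solves $AH_e=0$ in the sense of distributions outside the ray $[0,\infty)e$. We always have $c_->0$. Moreover, $c_+=0$ for $\beta=a/2$, and $c_+<0$ for slightly larger $\beta$.
\end{lemma}

\begin{proof}
Define $c_\pm$ by
\[
\int_0^\infty\big(t^{a-1}-|t-y|^{a-1}\big)t^{\beta-a}\dd t=c_+(y^+)^\beta+c_-(y^-)^\beta,\qquad y\in\R .
\]
The integral converges absolutely, and clearly $c_->0$. For $y=1$ we split it at $t=1$ and substitute $1/t$ for $t$ on $(1,\infty)$. With the analytically continued Beta function and the reflection formula, we get
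\[
c_+=-B(a,1+\beta-a)-B(a,-\beta)=\frac{\pi\,\Gamma(a)}{\Gamma(1+\beta)\Gamma(a-\beta)}\Big(\frac1{\sin\pi\beta}-\frac1{\sin\pi(a-\beta)}\Big).
\]
This proves the statements on $c_+$.

The Fourier transform of $|t|^{-a}$ on $\R$ is a multiple of $|t|^{a-1}$. In polar coordinates we therefore see that $\Phi(x)=\int_{\mathbb S^1}|x\cdot\theta|^{a-1}m(\theta)^{-1}\dd\theta$ is a multiple of the inverse Fourier transform of $1/m$. Thus $\Phi*A\varphi=c\varphi$ for $\varphi\in C_c^\infty(\R^2)$. By Fubini's theorem,
\[
2H_e(x)=\int_0^\infty\big(\Phi(te)-\Phi(te-x)\big)t^{\beta-a}\dd t ,
\]
and the integral of the absolute value is $O(|x|^\beta)$ because $\beta<a$. Since $\int A\varphi=0$, we obtain $2\int H_eA\varphi=-c\int_0^\infty\varphi(te)t^{\beta-a}\dd t$. This vanishes if $\varphi=0$ on the ray.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plane}]
Let $z\in\partial\Omega$ be closest to $x$. There are unit vectors $e,e'$ that enclose an angle $\gtrsim1$ such that $z+[0,\rho_1]e$ and $z+[0,\rho_1]e'$ lie in $\Omega^c$, where $\rho_1=\rho_1(\Omega)>0$. Put $H=H_e+H_{e'}$. For $|y|=1$, one of the arcs $\{\theta\cdot e>0>\theta\cdot y\}$ and $\{\theta\cdot e'>0>\theta\cdot y\}$ has length $\gtrsim1$. Hence $H(y)\ge c\,c_--C|c_+|$ for $s\in I$ and $\beta$ near $a/2$. By uniform continuity of $c_\pm$, there is $c_I>0$ such that $H(y)\asymp|y|^\beta$ for $\beta=a/2+2c_I<a$ and all $s\in I$.

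Let $d_x<\rho\le\rho_1$, and let $T$ be the exit time from $\Omega\cap B_\rho(z)$. Dynkin's formula gives
\[
d_x^\beta\gtrsim H(x-z)=\EE_xH(X_T-z)\gtrsim\rho^\beta\,\PP_x(T<\tau).
\]
Since $k$ is bounded, the Markov property shows that $X$ stays in a ball of radius $\rho$ up to time $\ell^{2s}$ with probability $\ls\exp(-c(\ell/\rho)^{2s})$. Therefore
\[
\PP_x(\tau>\ell^{2s})\ls(d_x/\rho)^\beta+\exp(-c(\ell/\rho)^{2s}).
\]
For $d_x<\ell\le\rho_1$, the choice $\rho=\ell(d_x/\ell)^{c_I/\beta}$ gives \eqref{eq:surv} with the exponent $\beta-c_I=s-1/2+c_I$. The case $\ell\le d_x$ is trivial. For $\ell>\rho_1$ we use $\PP_x(\tau>\ell^{2s})\ls e^{-c\ell^{2s}}\PP_x(\tau>\rho_1^{2s})$, which follows from the Markov property and the boundedness of $\Omega$.
\end{proof}

\end{document}
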